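\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Elliptic Hodge Theory on All Compact Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hodge theory on a manifold rests on the ellipticity of the Laplacian. The
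Alexander-Spanier Laplacians proposed for metric spaces do not have this
property in general. We find a normalization which restores it, for every
compact metric space, every probability measure and every scale. The essential
spectrum on $\ell$-forms is at least $1/(2\ell+1)$, and the eigenforms below
this bound are continuous. The exponentially small eigenvalues give the
persistent cohomology of the space. The low spectrum is recovered from $n$
random points at the rate $n^{-1/2}$, and in Euclidean space it is comparable
to that of a weighted de Rham complex, in both cases with constants independent
of the dimension.
\end{abstract}

\section{Introduction}\label{S1}

The Hodge theorem for a closed Riemannian manifold has an analytic half and a
topological half. The Laplacian on forms is elliptic, so its low spectrum
consists of finitely many eigenvalues with regular eigenforms; and the bottom
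of that spectrum is the cohomology.

Bartholdi, Schick, N.~Smale and S.~Smale \cite{BSSS} set out to obtain both
halves for a metric space $X$ with a probability measure $\mu$, with spaces of
images in mind. Their $\ell$-forms are functions of $\ell+1$ points, and the
metric enters either through a positive kernel or through a cutoff at a given
distance.

Each choice meets an obstacle. With a positive kernel the cohomology is
trivial, and the low spectrum is crowded with forms unrelated to topology. For
the kernel $e^{-|x-y|^2/\alpha}$ on $[0,1]$, the $1$-forms supported very near
the pair $(0,1)$ already produce essential spectrum of size
$O(e^{-1/(2\alpha)})$. With a cutoff the theory works on Riemannian manifolds
at small scales, but the appendices of \cite{BSSS} give compact spaces where
the coboundary has non-closed range or the homology has infinite dimension.
Vietoris-Rips homology can even have infinite dimension on a whole interval of
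scales, for a compact subset of $\R^4$; see Droz \cite{Droz}.

Later work obtains finiteness under geometric hypotheses. See N.~Smale
\cite{NSmale} for upper curvature bounds, Lott \cite{Lott} and the recent
preprint \cite{Alex} for Alexandrov and related spaces, and Hinz and Kommer
\cite{HK} for general non-local complexes, whose cohomology they compute from
suitable covers. For samples from a smooth manifold there are convergence
theorems of L\^e \cite{Le} and of Lee and Maggs \cite{LM}. We return to the
unrestricted question.

\begin{problem}
Does every compact metric space with a probability measure have a Laplacian on
$\ell$-forms, at each scale, whose low spectrum is finite, has continuous
eigenforms, carries the cohomology, and can be computed from a sample?
\end{problem}

We answer it by changing the weights that define the inner product. Suppose
first that $X\subset\R^N$. Put $K(t,x)=e^{-2|t-x|^2/\alpha}$ and
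$D(t)=\int K(t,x)\,d\mu(x)$, and give an $m$-tuple the weight
\begin{equation}\label{gauss}
w(x_1,\dots,x_m)=(\pi\alpha)^{-N/2}\int_{\R^N}
\frac{K(t,x_1)}{D(t)}\cdots\frac{K(t,x_m)}{D(t)}\,\sqrt{D(t)}\,dt .
\end{equation}
This does not depend on $N$, and it extends to compact subsets of Hilbert
space. It is one instance of a construction that starts from any log-concave
random function on $X$. Another instance, which we call a Rips field, exists on
every compact metric space (Section \ref{S2}). Let $\Delta_\ell$ be the Hodge
Laplacian for these weights, and let
$\lambda_{\ell,1}\le\lambda_{\ell,2}\le\cdots$ be the min-max values of
$\Delta_\ell$ on coexact forms.

\begin{theorem}\label{main}
Let $X$ be a compact metric space, $\mu$ a Borel probability measure of full
support, and $\ell\ge0$. At scale $\alpha>0$ take the weights of a Rips field
or, if $X$ lies in a Hilbert space, the Gaussian weights \eqref{gauss}.
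\begin{enumerate}[\rm(a)]
\item The essential spectrum of $\Delta_\ell$ lies in $[\frac1{2\ell+1},1]$.
\item Eigenforms with eigenvalue below $\frac1{2\ell+1}$ are continuous. If
$\Delta_\ell f$ is continuous then so is $f$, and continuous forms have a Hodge
decomposition.
\item As $\alpha\to0$, $-\alpha\log\lambda_{\ell,j}$ tends to the length of the
$j$th longest bar of the reduced persistent homology of $X$ in degree $\ell$.
The filtration is that of Vietoris-Rips in the first case, and that of \v Cech,
by squared radius, in the second.
\item The spectrum and eigenforms below $\frac1{2\ell+1}$ are approximated by
those of $n$ independent sample points with error $O(n^{-1/2})$, in the sense
of Theorem \ref{sample}. The constant depends on $(X,\mu)$ only through
$\diam X$.
\item For the Gaussian weights in $\R^N$, each $\lambda_{\ell,j}$ agrees, up to
a factor depending only on $\ell$, with the corresponding min-max value
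(truncated at $1$) of the weighted de Rham complex of Section \ref{S7}.
\end{enumerate}
\end{theorem}

There is no hypothesis of curvature, dimension, doubling or local
contractibility. Parts (a), (b) and (d) have versions for all log-concave
fields, and in that class the constant $1/(2\ell+1)$ is optimal (Appendix
\ref{SA}). Part (c) is completed by a Hodge isomorphism, Theorem \ref{period}:
taking periods identifies a low eigenspace with the cohomology that persists
between two given scales.

Two features should be stated plainly. Our operator is not the cutoff operator
of \cite{BSSS}, for which a theorem of this generality is false. Also, its
kernel is zero. Cohomology classes are represented by forms that are harmonic
up to an exponentially small error, as in Witten's deformation \cite{Witten}.

The main step is Lemma \ref{var}. It deduces from Pr\'ekopa's theorem
\cite{Prekopa} that the link of every non-empty simplex has a spectral gap
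independent of $X$. Garland's method \cite{Garland} then gives a gap in all
degrees on the links. It gives none on the complex itself, which is what leaves
room for topology. The gaps on the links play the part of an invertible
symbol.

Several other ideas are borrowed. The constant in Lemma \ref{var} is the
eigenvalue found by Diaconis, Khare and Saloff-Coste \cite{DKS} for classical
exponential families with conjugate priors. In degree $0$, normalization by
powers of a density estimate is due to Coifman and Lafon \cite{CL}, and the
role of the essential spectrum in sampling was explained by von Luxburg, Belkin
and Bousquet \cite{LBB}. Products of Gaussians summed over a witness, without
the factors $D$, are used as weights by Chen and Wilcox \cite{CW}. For Witten
Laplacians on manifolds, the relation between small eigenvalues and bars is due
to Le Peutrec, Nier and Viterbo \cite{LNV}. Rips fields were suggested by the
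description of Vietoris-Rips complexes through injective hulls by Lim, M\'emoli
and Okutan \cite{LMO}. The proof of (e) is Weil's double complex argument, used
quantitatively as in Mantuano \cite{Mantuano}.

\section{\boldmath An $L^2$-theory with log-concave weights}\label{S2}

In this section we define the complex and give the two main examples.
Throughout, $(X,d)$ is a compact metric space and $\mu$ is a Borel probability
measure. Full support is needed only for the two theorems of Section \ref{S5}.
A probability measure on $\R^n$ is called log-concave if it has a log-concave
density on some affine subspace. This property is preserved by affine maps, by
conditioning on convex sets and by weak limits \cite{Borell}.

\begin{definition}
A \emph{field} on $X$ is a jointly measurable random function
$\xi\colon X\to\R$ such that
\begin{enumerate}[(i)]
\item the law of $(\xi(x_1),\dots,\xi(x_n))$ is log-concave for all
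$x_1,\dots,x_n$;
\item $M_q=\sup_x\E e^{q|\xi(x)|}$ is finite for all $q$;
\item $x\mapsto\xi(x)$ is continuous in probability.
\end{enumerate}
\end{definition}

Put $Z=\int e^\xi d\mu$. Let $\Gamma=Z^{-1}e^\xi\mu$ be the associated random
probability measure, and write $\Gamma(u)=\int u\,d\Gamma$. The weight of a
tuple $\sigma=(x_1,\dots,x_m)$, $m\ge0$, is
\begin{equation}\label{weight}
w(\sigma)=\E\big[Z^{\frac12-m}e^{\xi(x_1)+\dots+\xi(x_m)}\big].
\end{equation}
It is symmetric, and $\int w(y,\sigma)\,d\mu(y)=w(\sigma)$.

Call a constant \emph{controlled} if it depends only on $\ell$, on a bound for
$M_q$ with $q=q(\ell)$, and on parameters that we name. Jensen's inequality
gives $\E Z^{\pm q}\le M_q$ for $q\ge1$. By H\"older's inequality and
$\E F\ge1/\E(1/F)$, both $w$ and $1/w$ are bounded by controlled constants on
tuples of at most $\ell+4$ points. By (ii) and (iii), $x\mapsto e^{\xi(x)}$ is
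uniformly continuous into every $L^q$ of the probability space. In particular
$w$ is continuous.

An $\ell$-form, $\ell\ge-1$, is an alternating function on $X^{\ell+1}$; a
$(-1)$-form is a number. We set
\[
\|f\|^2=\frac1{(\ell+1)!}\int f^2w\,d\mu^{\ell+1},\qquad
\delta f(x_0,\dots,x_{\ell+1})=\sum_i(-1)^if(\dots,\hat x_i,\dots).
\]
The adjoint of $\delta$ and the Laplacian $\Delta=\Delta_\ell$ are
\begin{equation}\label{adj}
\partial f(\sigma)=\int f(y,\sigma)\frac{w(y,\sigma)}{w(\sigma)}\,d\mu(y),
\qquad\Delta=\partial\delta+\delta\partial .
\end{equation}
The bounded operator $Jf=\int f(y,\cdot)\,d\mu(y)$ satisfies
$\delta J+J\delta=I$. So the complex is exact and has closed ranges. By the
Hodge Lemma \cite[Lemma 1]{BSSS}, $\Delta$ is invertible and the $L^2$-forms
split as $\Img\delta\oplus\Img\partial$. For $\ell\ge0$ define
\begin{equation}\label{minmax}
\lambda_{\ell,j}=\min\Big\{1,\ \inf_V\sup_{0\ne f\in V}
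\frac{\|\delta f\|^2}{\operatorname{dist}(f,\Ker\delta)^2}\Big\},
\end{equation}
where $V$ runs over the $j$-dimensional spaces of $\ell$-forms with
$V\cap\Ker\delta=0$. Below the essential spectrum these are the eigenvalues of
$\Delta_\ell$ on $\Img\partial$. For $\ell\ge1$, those on $\Img\delta$ are the
$\lambda_{\ell-1,j}$.

\begin{example}[The Gaussian field]
Let $X$ lie in a Hilbert space, with the origin in $X$. Let $W$ be the centered
Gaussian process with covariance $\langle x,y\rangle$, and put
\[
\xi(x)=\sqrt{8/\alpha}\;W(x)-2|x|^2/\alpha .
\]
In $\R^N$ this is $(4\langle t,x\rangle-2|x|^2)/\alpha$, where $t$ has density
$(\pi\alpha)^{-N/2}e^{-|t|^2/\alpha}$, and \eqref{weight} becomes
\eqref{gauss}.
\end{example}

\begin{example}[Rips fields]\label{rips}
Let $X$ be arbitrary and fix a closed interval $I\subset[0,\infty)$, the
\emph{window}. In Theorem \ref{main}, $I=[0,\infty)$. For a finite non-empty
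$\sigma\subset X$ let $h(\sigma)$ be the length of $I\cap[0,\diam\sigma]$, and
put $c_\sigma=h(\sigma)+2d(\cdot,\sigma)$. Let $\Omega\subset C(X)$ be the
closed convex hull of the $c_\sigma$. Its elements are $2$-Lipschitz with
values in $[0,3\diam X]$, so $\Omega$ is compact. Since $h(x,y)$ is
$1$-Lipschitz in each variable, each $c_\sigma$, and hence each $c\in\Omega$,
satisfies
\begin{equation}\label{kat}
c(x)+c(y)\ge2h(x,y).
\end{equation}
A \emph{Rips field} is $\xi=-2c/\alpha$, where $c$ is a random element of
$\Omega$ whose law is independent of $\alpha$, satisfies (i), and has support
$\Omega$.

Such laws exist. Take a dense sequence $c_0,c_1,\dots$ in $\Omega$. Take
independent exponential variables $\theta_i$ of mean $3^{-i}$, $i\ge1$,
condition on $\sum\theta_i\le1$, and put $c=c_0+\sum\theta_i(c_i-c_0)$. This is
a weak limit of the same construction with finitely many $\theta_i$, so (i)
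holds. Every neighborhood of every $c_i$ has positive probability.
\end{example}

In both examples $M_q$ is bounded in terms of $q$, $\alpha$ and $\diam X$.

A \emph{net map} of mesh $r$ is a Borel map $p$ sending each point of $X$ to a
nearest point of a finite $r$-net $Y\subset X$. The random step function
$\xi\circ p$ satisfies (i) and (ii). The definitions above, and all of Section
\ref{S3}, apply to it as well.

\section{The spectral gap of the links}\label{S3}

Fix a tuple $\tau=(x_1,\dots,x_m)$. Its \emph{link} is the same complex with
the weights $w_\tau(\sigma)=w(\tau,\sigma)/w(\tau)$. We write
$\|\cdot\|_\tau$, $\partial_\tau$ and $\Delta_\tau$ for the resulting norm and
operators. The goal of this section is the following estimate, in which neither
the space nor the field appears.

\begin{proposition}\label{link}
If $\tau$ has $m\ge1$ points then, on $k$-forms with $k\ge-1$,
\[
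\frac{2m-1}{2(m+k)+1}\le\Delta_\tau\le1 .
\]
The upper bound also holds for $m=0$.
\end{proposition}

Let $\E_\tau$ and $\Var_\tau$ refer to the probability obtained by tilting the
original one with the density $Z^{1/2-m}e^{\sum\xi(x_i)}/w(\tau)$. Then
\begin{equation}\label{replica}
w_\tau\,\mu^k=\E_\tau\Gamma^{\otimes k}.
\end{equation}

\begin{lemma}\label{var}
If $m\ge1$ and $u\in L^2(\mu)$, then
$\displaystyle\Var_\tau\Gamma(u)\le\frac2{2m+1}\E_\tau\Gamma(u^2)$.
\end{lemma}

\begin{proof}
By \eqref{replica} both sides are continuous on $L^2(\mu)$, so we may take $u$
bounded. First replace $\xi$ by $\xi\circ p$. It is then a linear function of a
log-concave random vector $t\in\R^Y$. Put $s=m-\frac12>0$ and
\[
\Phi(v)=\E\Big[e^{\sum\xi(x_i)}\Big(\int e^{\xi+vu}d\mu\Big)^{-s}\Big],
\qquad v\in\R .
\]
By H\"older's inequality, $\log\int e^{\xi+vu}d\mu$ is convex in $(t,v)$. So
the expression in brackets is log-concave in $(t,v)$. Pr\'ekopa's theorem
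\cite{Prekopa} says that marginals of log-concave functions are log-concave.
Hence
\[
0\ge(\log\Phi)''(0)
=s^2\Var_\tau\Gamma(u)-s\,\E_\tau\big[\Gamma(u^2)-\Gamma(u)^2\big].
\]
Since $\E_\tau[\Gamma(u)^2]\ge\Var_\tau\Gamma(u)$, this gives
$(s+1)\Var_\tau\Gamma(u)\le\E_\tau\Gamma(u^2)$, which is the claim.

Now let the mesh of $p$ tend to $0$. The quantities $Z$, $\Gamma(u)$,
$\Gamma(u^2)$ and $\xi(x_i)$ converge in probability to those of $\xi$. The
tilting densities are uniformly integrable by (ii), so the inequality passes to
the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{link}]
For $k=-1$ we have $\Delta_\tau=1$. Let $f$ be a $k$-form with $k\ge0$, and put
$u_\sigma=f(\cdot,\sigma)$ for $\sigma\in X^k$. Expand $(\delta f)^2$. The
$k+2$ squares contribute $\|f\|_\tau^2$ to $\|\delta f\|_\tau^2$. The
$(k+2)(k+1)$ cross terms all have the integral
$-\int f(y,\sigma)f(y',\sigma)w_\tau(y,y',\sigma)\,d\mu^{k+2}$. By
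\eqref{replica} for the tuple $\tau\sigma$,
\begin{align*}
\|\delta f\|_\tau^2&=\|f\|_\tau^2-\frac1{k!}\int
\E_{\tau\sigma}[\Gamma(u_\sigma)^2]\,w_\tau(\sigma)\,d\mu^k,\\
\|\partial_\tau f\|_\tau^2&=\frac1{k!}\int
[\E_{\tau\sigma}\Gamma(u_\sigma)]^2\,w_\tau(\sigma)\,d\mu^k .
\end{align*}
Adding,
\[
\|f\|_\tau^2-\langle\Delta_\tau f,f\rangle_\tau
=\frac1{k!}\int\Var_{\tau\sigma}\Gamma(u_\sigma)\,w_\tau(\sigma)\,d\mu^k .
\]
The right side is non-negative. By Lemma \ref{var} for the $m+k$ points of
$\tau\sigma$, it is at most $\frac{2(k+1)}{2(m+k)+1}\|f\|_\tau^2$.
\end{proof}

The next lemma connects the complex with its links. For an $\ell$-form $f$ and
$m\le\ell+1$, the \emph{slice} $f_\tau=f(\tau,\cdot)$ is an $(\ell-m)$-form.
Let $\tau_i$ be $\tau$ with its $i$th point removed.

\begin{lemma}\label{slice}
We have
\begin{equation}\label{sl}
\Delta_\tau f_\tau=(\Delta f)_\tau+\sum_{i=1}^m(-1)^{m-i}
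(\partial_\tau-\partial_{\tau_i})f_{\tau_i}.
\end{equation}
This holds for all $\tau$ if $f$ is continuous, and for almost all $\tau$ if
$f\in L^2$.
\end{lemma}

\begin{proof}
For a point $x$ and any form $g$, the definitions give
$(\delta g)_x=g-\delta(g_x)$ and
$(\partial_\tau g)_x=-\partial_{\tau x}(g_x)$. Therefore
\[
(\delta\partial_\tau g)_x=\partial_\tau g+\delta\partial_{\tau x}g_x,\qquad
(\partial_\tau\delta g)_x=-\partial_{\tau x}g+\partial_{\tau x}\delta g_x ,
\]
so that
$\Delta_{\tau x}g_x=(\Delta_\tau g)_x+(\partial_{\tau x}-\partial_\tau)g$. Take
$g=f_\tau$ and use induction on $m$. Slicing the $i$th term of \eqref{sl} at
$x$ changes its sign and replaces $\tau,\tau_i$ by $\tau x,\tau_ix$.
\end{proof}

\section{Finite dimensionality and regularity}\label{S4}

Here we prove parts (a) and (b) of Theorem \ref{main}, for every field. Put
$\kappa_\ell=1/(2\ell+1)$, and write $|\cdot|_2$ for the unweighted norm of
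$L^2(\mu^k)$. On the forms that occur below, it is equivalent to the weighted
norms with controlled constants.

\begin{theorem}\label{ell}
Let $\theta<\kappa_\ell$. There is a controlled constant $C$, depending also on
$\theta$, with the following properties.
\begin{enumerate}[\rm(a)]
\item The essential spectrum of $\Delta_\ell$ lies in $[\kappa_\ell,1]$, and at
most $C$ eigenvalues, counted with multiplicity, lie in $[0,\theta]$.
\item Let $f\in L^2$ and $(\Delta_\ell-z)f=g$, where
$\operatorname{Re}z\le\theta$. Then
\begin{equation}\label{apriori}
\|f\|_\infty\le C(\|g\|_\infty+|f|_2).
\end{equation}
If $g$ is continuous, then $f$ has a continuous representative.
\end{enumerate}
If $f$ is continuous and the equation holds everywhere on $X^{\ell+1}$, then
\eqref{apriori} holds with true suprema.
\end{theorem}

\begin{proof}
Slices of $\ell$-forms have degree $k=\ell-m$. On these, Proposition \ref{link}
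gives $\Delta_\tau\ge\kappa_\ell$ for every non-empty $\tau$. So
$(\Delta_\tau-z)^{-1}$ has norm at most $(\kappa_\ell-\theta)^{-1}$ in the
link, and \eqref{sl} becomes
\begin{equation}\label{repr}
f_\tau=(\Delta_\tau-z)^{-1}\Big(g_\tau+\sum_i\pm
(\partial_\tau-\partial_{\tau_i})f_{\tau_i}\Big).
\end{equation}

\emph{Regularity.} Let $n_m$ be the essential supremum of $|f_\tau|_2$ over
$\tau\in X^m$ (the true supremum, for the last assertion). By \eqref{repr},
$n_m\le C(\|g\|_\infty+n_{m-1})$. As $n_0=|f|_2$ and $n_{\ell+1}=\|f\|_\infty$,
we obtain \eqref{apriori}. The weights are positive and uniformly continuous,
so $\partial_\tau$ and $\Delta_\tau$ depend continuously on $\tau$ in operator
norm. If $g$ is continuous, \eqref{repr} shows by induction on $m$ that
$\tau\mapsto f_\tau$ agrees almost everywhere with a continuous map into $L^2$.
The case $m=\ell+1$ is the continuity of $f$.

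\emph{Essential spectrum.} Suppose that $\lambda<\kappa_\ell$, $|f_n|_2=1$ and
$(\Delta-\lambda)f_n\to0$. By \eqref{repr} with $m=1$, the map
$x\mapsto(f_n)_x$ differs by $o(1)$ in $L^2$ from $x\mapsto B_xf_n$, where
\[
B_x=(\Delta_x-\lambda)^{-1}(\partial_x-\partial)
\]
is norm continuous in $x$. Partition $X$ into finitely many Borel sets on which
$B_x$ varies by at most $\eta$. Let $\Pi_i$ average the $i$th variable over
these sets, and put $\Pi=\Pi_0\cdots\Pi_\ell$. Then
$|f_n-\Pi_0f_n|_2\le\eta+o(1)$. Since $f_n$ is alternating, the same holds for
each $\Pi_i$. Hence
\begin{equation}\label{compact}
|f_n-\Pi f_n|_2\le(\ell+1)\eta+o(1).
\end{equation}
Take $\eta<1/(\ell+1)$. As $\Pi$ has finite rank, $f_n$ cannot tend weakly to
zero. By Weyl's criterion, $\lambda$ is not in the essential spectrum.

\emph{The number of eigenvalues.} Let $f_1,\dots,f_n$ be an orthonormal basis
of the spectral subspace $V$ for $[0,\theta]$. For almost every $\tau$ the map
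$T_\tau f=f_\tau$ is defined on $V$, and by \eqref{sl}
\[
\Delta_\tau T_\tau-T_\tau\Delta=S_\tau:=\sum_i\pm
(\partial_\tau-\partial_{\tau_i})T_{\tau_i}.
\]
Differentiating $e^{-s\Delta_\tau}T_\tau e^{s\Delta}$ gives
$T_\tau=\int_0^\infty e^{-s\Delta_\tau}S_\tau e^{s\Delta}ds$. So
$\|T_\tau\|\le\|S_\tau\|/(\kappa_\ell-\theta)$, and induction on $m$ gives
$\|T_\tau\|\le C$. For $m=\ell+1$ this says $\sum_if_i(\tau)^2\le C^2$.
Integrating against $w$ bounds $n$.
\end{proof}

\begin{corollary}
If $\mu$ has full support, every continuous form $f$ is an orthogonal sum
$\delta f_1+\partial f_2$ with $f_1,f_2$ continuous.
\end{corollary}

\begin{proof}
The form $u=\Delta^{-1}f$ is continuous. Take $f_1=\partial u$ and
$f_2=\delta u$.
\end{proof}

Thus the Poisson regularity problem and the continuous Hodge decomposition
question of \cite{BSSS}, posed for the present operator, have affirmative
answers for all $X$.

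\section{Cohomology}\label{S5}

We now take the fields of the two examples and let $\alpha\to0$. Homology and
cohomology are reduced and have real coefficients. Let $R_s$ be the simplicial
complex of finite subsets of $X$ of diameter less than $s$. If $X$ lies in a
Hilbert space, let $\check C_s$ be the nerve of the open balls of that space
with centers in $X$ and radius $\sqrt s$.

We use the following facts from Chazal, de Silva and Oudot
\cite[Section 5.1]{CSO}. In both filtrations the maps on homology between
different scales have finite rank, so the barcodes are defined. Replacing $X$
by an $r$-net changes the barcode by at most $2r$ in bottleneck distance, where
$\check C$ is parametrized by the radius.

For the Gaussian field, let $L_{\ell,1}\ge L_{\ell,2}\ge\cdots$ be the lengths
of the bars of $\check C_s$ in degree $\ell$. For a Rips field, let them be the
lengths of the intersections of the bars of $R_s$ with the window $I$. Finite
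lists are continued by zeros. By the facts just quoted,
$L_{\ell,j}(Y)\to L_{\ell,j}(X)$ as the mesh of the net $Y$ tends to zero.

\begin{theorem}\label{bars}
If $\mu$ has full support, then
$\lim_{\alpha\to0}(-\alpha\log\lambda_{\ell,j})=L_{\ell,j}$ for all $\ell\ge0$
and $j\ge1$.
\end{theorem}

We first reduce to finite spaces. Given a net map $p\colon X\to Y$, equip $Y$
with the measure $p_*\mu$ and the field $\xi|_Y$. Write $w^Y$ and
$\lambda^Y_{\ell,j}$ for its weights and min-max values.

\begin{lemma}\label{net}
Let $p$ have mesh $r$. There is a constant $C$, depending only on $\ell$ and
$\diam X$, such that
\[
\Big|\log\frac{w(\sigma)}{w^Y(p\sigma)}\Big|\le\frac{Cr}\alpha,\qquad
\Big|\log\frac{\min(\lambda_{\ell,j},\kappa_\ell)}
{\min(\lambda^Y_{\ell,j},\kappa_\ell)}\Big|\le\frac{2Cr}\alpha
\]
for all $j$ and all tuples $\sigma$ of $m$ points with $1\le m\le\ell+2$.
\end{lemma}

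\begin{proof}
Note that $w^Y(p\sigma)$ is the weight of $\sigma$ for $\xi\circ p$. For a Rips
field the first bound follows from $|\xi-\xi\circ p|\le4r/\alpha$.

For the Gaussian field, compare $\xi\circ p$ with $\xi\circ p'$, where $p'$ has
mesh $r'$. Both are Gaussian vectors indexed by the cells of a common finite
partition. Their means $a,a'$ and covariances $Q,Q'$ differ entrywise by
$O((r+r')/\alpha)$. The integrand $F$ of \eqref{weight}, as a function of such
a vector, has partial derivatives satisfying $\sum|F_i|\le2mF$ and
$\sum|F_{ij}|\le(4m^2+2m)F$. Interpolate the means and covariances linearly.
Gaussian integration by parts gives
\[
\frac{d}{ds}\E F=\sum(a'-a)_i\,\E F_i+\frac12\sum(Q'-Q)_{ij}\,\E F_{ij}.
\]
So $\log\E F$ changes by $O((r+r')/\alpha)$. Let $r'\to0$.

By the first bound, the numbers \eqref{minmax} for $\xi$ and for $\xi\circ p$
differ by a factor at most $e^{2Cr/\alpha}$. For $\xi\circ p$, the forms pulled
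back from $Y$ are preserved by $\delta$ and $\partial$, and are an isometric
copy of the complex of $Y$. The orthogonal projection onto them is the operator
$\Pi$ of the partition into fibers of $p$. On these fibers $B_x$ is constant,
so \eqref{compact} holds with $\eta=0$. Hence the Laplacian of $\xi\circ p$ has
no spectrum below $\kappa_\ell$ on $\Ker\Pi$. This gives the second bound.
\end{proof}

\begin{lemma}\label{laplace}
Let $\mu$ have full support and fix $p$. Then
$w^Y(\sigma)=e^{-(E(\sigma)+o(1))/\alpha}$ as $\alpha\to0$, where $E$ defines a
filtration of the full simplex on $Y$ whose bars in degree $\ell$ have the
lengths $L_{\ell,j}(Y)$. For a Rips field, $E=h$.
\end{lemma}

\begin{proof}
For $c\colon Y\to\R$ put $c_*=\min_Yc$ and
\[
e_\sigma(c)=c_*+2\sum_{y\in\sigma}(c(y)-c_*).
\]
Each point of $Y$ has positive mass, so $\int e^{-2c/\alpha}\,dp_*\mu$ is
within a constant factor of $e^{-2c_*/\alpha}$. Laplace's method gives the
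asymptotics, with $E(\sigma)=\min_ce_\sigma(c)$. For a Rips field, $c$ runs
over $\Omega|_Y$. For the Gaussian field, by \eqref{gauss}, it runs over the
functions $|t-\cdot|^2$ with $t$ in the span of $Y$. Clearly $E$ increases with
$\sigma$.

For a Rips field, $e_\sigma(c)\ge\max_\sigma c\ge h(\sigma)$ by \eqref{kat},
with equality for $c=c_\sigma$. So $E=h$.

For the Gaussian field regard $e_\sigma$ as a function of $t$. Up to an affine
function it equals $|t|^2+(2m-1)(|t|^2-d(t,Y)^2)$, where $m\ge1$ is the size of
$\sigma$. The last bracket is a maximum of affine functions. So the set
$A_\sigma=\{t:e_\sigma\le s\}$ is compact and convex, and it is non-empty
exactly when $E(\sigma)\le s$.

Let $U_s=\{t:d(t,Y)^2\le s\}$. The complex $\{\sigma:t\in A_\sigma\}$ is empty
if $t\notin U_s$. If $t\in U_s$ it is a cone, with apex any point of $Y$
nearest to $t$. Hence the complex of constant sheaves on closed sets
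\[
0\to\R_{U_s}\to\bigoplus_{\dim\sigma=0}\R_{A_\sigma}\to
\bigoplus_{\dim\sigma=1}\R_{A_\sigma}\to\cdots
\]
is exact on stalks. By convexity it is an acyclic resolution of $\R_{U_s}$,
and its global sections are the cochains of $\{E\le s\}$. So
$H^*(\{E\le s\})\cong H^*(U_s)$, naturally in $s$. By the nerve theorem, this
is the persistent \v Cech cohomology of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bars}]
By Lemma \ref{net} and the convergence of $L_{\ell,j}(Y)$, it suffices to treat
$Y$. Order its simplices compatibly with $E$ and with inclusion. The normal
form of a filtered complex \cite{Barannikov,ZC} provides a basis $(b_\sigma)$
of the cochains as follows. Each $b_\sigma$ is non-zero on $\sigma$ and
vanishes on earlier simplices. There are disjoint pairs $(\sigma,\sigma')$ with
$\delta b_\sigma=b_{\sigma'}$, and all other basis vectors are closed. The
non-empty intervals $[E(\sigma),E(\sigma'))$ are the bars.

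The change of basis and its inverse are triangular and independent of $\alpha$.
So $\|\sum a_\sigma b_\sigma\|^2$ is within a factor $e^{o(1/\alpha)}$ of
$\sum a_\sigma^2e^{-E(\sigma)/\alpha}$. For this diagonal norm, the non-zero
eigenvalues of $\delta^*\delta$ are the numbers
$e^{-(E(\sigma')-E(\sigma))/\alpha}$. Now apply \eqref{minmax}.
\end{proof}

We next show that the eigenforms themselves represent cohomology classes. Let
$z$ be a cycle of $R_a$, and fix $\eta>0$ such that its simplices have diameter
less than $a-2\eta$. Move the vertices of $z$ independently to $\mu$-random
points of their $\eta$-balls. The \emph{period} $\langle f,z\rangle$ is the
expected value of $f$ on the resulting cycle of $R_a$. It is defined for all
$f\in L^2$ and vanishes on $\Img\delta$.

\begin{theorem}\label{period}
Let $\mu$ have full support, and let $0<a<b<\infty$ avoid the countably many
endpoints of the bars of $R_s$ in degree $\ell$. Let $H^\ell_{a,b}$ be the
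image of $H^\ell(R_b)\to H^\ell(R_a)$, and let $\beta$ be its dimension. Take a
Rips field with window $[a,b]$.

For small $\alpha$ the first $\beta$ coexact eigenvalues are exponentially
smaller than the rest of the coexact spectrum. If $\cH_\alpha$ is the span of
their eigenforms, there is a linear isomorphism $\psi\mapsto f_\psi$ from
$H^\ell_{a,b}$ onto $\cH_\alpha$ such that, for every $\ell$-cycle $z$ of
$R_a$,
\[
\langle f_\psi,z\rangle\to\psi(z)\qquad(\alpha\to0).
\]
\end{theorem}

\begin{proof}
Exactly $\beta$ bars contain $[a,b]$. So $L_{\ell,j}=b-a$ for $j\le\beta$,
while $L_{\ell,\beta+1}<b-a$. The first assertion follows from Theorems
\ref{ell} and \ref{bars}. By Lemmas \ref{net} and \ref{laplace},
\begin{equation}\label{unif}
w(\sigma)=e^{-(h(\sigma)+o(1))/\alpha}
\quad\text{uniformly on $X^{\ell+1}$ and $X^{\ell+2}$.}
\end{equation}
As $h=0$ on $R_a$, this gives
$|\langle f,z\rangle|\le e^{o(1/\alpha)}\|f\|$ for each fixed $z$.

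Choose $b'<b$ with $b'-a>L_{\ell,\beta+1}$, and a net map $p$ of mesh less than
$(b-b')/2$. Choose cocycles $\tilde\psi$ on $R_b$ that represent $\psi$ and
depend linearly on it. Let $\phi(\sigma)=\tilde\psi(p\sigma)$ if
$\diam\sigma<b'$, and $\phi(\sigma)=0$ otherwise. This is a bounded Borel form,
independent of $\alpha$. Moving the vertices of $z$ and then applying $p$ is a
simplicial map contiguous to the inclusion in $R_b$. So
$\langle\phi,z\rangle=\psi(z)$.

The form $\delta\phi$ vanishes on tuples of diameter less than $b'$. By
\eqref{unif}, $\|\delta\phi\|^2\le e^{-(b'-a+o(1))/\alpha}$. Write
$\phi=\delta u+f_\psi+v$, with $f_\psi\in\cH_\alpha$ and with $v$ coexact and
orthogonal to $\cH_\alpha$. Then
$\|v\|^2\le\|\delta\phi\|^2/\lambda_{\ell,\beta+1}$, which is exponentially
small. Hence $\langle f_\psi,z\rangle\to\psi(z)$.

Finitely many cycles separate the elements of $H^\ell_{a,b}$. So for small
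$\alpha$ the map $\psi\mapsto f_\psi$ is injective, and both spaces have
dimension $\beta$.
\end{proof}

\section{Finite samples}\label{S6}

In this section the field is fixed and the measure varies. Write $\Delta^\nu$
for the Laplacian on $\ell$-forms of a probability measure $\nu$. By
\eqref{adj} it also acts on the Banach space $\cC$ of continuous $\ell$-forms
on all of $X^{\ell+1}$, whatever the support of $\nu$.

Let $\mu_n$ be the empirical measure of independent points $x_1,\dots,x_n$ with
law $\mu$. On $L^2$, the operator $\Delta^{\mu_n}$ is a finite matrix. For the
Gaussian field it is determined by the mutual distances of the points.

\begin{theorem}\label{sample}
Let $\varphi$ be smooth with compact support in $(-\infty,\kappa_\ell)$. There
is a controlled constant $C$, depending also on $\varphi$, such that for all
$\mu$, $n$, $f\in\cC$ and $\sigma\in X^{\ell+1}$,
\begin{align*}
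\E\,\big|\Tr\varphi(\Delta^{\mu_n})-\Tr\varphi(\Delta^\mu)\big|^2&\le C/n,\\
\E\,\big|\varphi(\Delta^{\mu_n})f(\sigma)-\varphi(\Delta^\mu)f(\sigma)\big|^2
&\le C\|f\|_\infty^2/n .
\end{align*}
Here the expectation is over the sample.
\end{theorem}

\begin{proof}
Choose $\theta<\kappa_\ell$ to the right of the support of $\varphi$. All
operator norms are taken on the complexification of $\cC$.

\emph{Functional calculus.} Let $\Sigma$ be the $L^2$-spectrum of $\Delta^\nu$.
For $\operatorname{Re}z<\theta$ and $z\notin\Sigma$, \eqref{apriori} gives
\[
\|f\|_\infty\le C\big(1+\operatorname{dist}(z,\Sigma)^{-1}\big)
\|(\Delta^\nu-z)f\|_\infty .
\]
This set of $z$ is connected and unbounded, and boundary points of a spectrum
are approximate eigenvalues. So $R(z)=(\Delta^\nu-z)^{-1}$ exists on $\cC$
throughout this set, with the same bound. Its poles are therefore simple.
Restriction to the support of $\nu$ maps each eigenspace in $\cC$ to the one in
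$L^2$. This map is injective by \eqref{apriori}. It is onto because it
intertwines the spectral projections and $\cC$ is dense.

Thus $\varphi(\Delta^\nu)$ is defined on $\cC$, has the same trace as on $L^2$,
and has controlled rank by Theorem \ref{ell}. The same holds for
$\varphi'(\Delta^\nu)$. Let $\tilde\varphi$ be a smooth extension of $\varphi$,
with compact support in $\operatorname{Re}z<\theta$ and with
$\tilde\varphi_{\bar z}=O(|\operatorname{Im}z|^3)$. The Cauchy-Pompeiu formula
gives
\begin{equation}\label{HS}
\varphi(\Delta^\nu)=\frac1\pi\int\tilde\varphi_{\bar z}\,R(z)\,dA(z).
\end{equation}

\emph{Dependence on the measure.} Let $\nu+s\eta$, $0\le s\le1$, be a segment
of probability measures. Let $|\eta|$ be the total variation, and let a dot
denote $d/ds$. Differentiating \eqref{weight} gives
\[
\dot w(\sigma)=(\tfrac12-m)\int w(y,\sigma)\,d\eta(y).
\]
So $\dot\Delta$ is the integral against $\eta$ of a norm continuous family of
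operators of controlled norm, and $\|\ddot\Delta\|\le C|\eta|^2$. By
\eqref{HS}, the operator $A=\varphi(\Delta)$ has the same two properties.

Let $P$ be the spectral projection for the eigenvalues below $\theta$. Since
$(1-P)R(z)$ is holomorphic on the support of $\tilde\varphi$, differentiating
\eqref{HS} shows that $(1-P)\dot A(1-P)=0$. The difference quotients of $A$
have bounded rank, and a trace is at most the rank times the norm. Therefore
\[
\frac d{ds}\Tr A=\Tr(P\dot AP)
=-\frac1\pi\int\tilde\varphi_{\bar z}\Tr\big(R(z)^2P\dot\Delta\big)\,dA(z)
=\Tr\big(\varphi'(\Delta)\dot\Delta\big).
\]
The operator $\varphi'(\Delta)\dot\Delta$ has controlled rank, and it varies
along the segment by at most $C|\eta|^2$ in norm.

It follows that both $G(\nu)=\Tr\varphi(\Delta^\nu)$ and, for
$\|f\|_\infty\le1$, $G(\nu)=\varphi(\Delta^\nu)f(\sigma)$ satisfy
\begin{equation}\label{taylor}
\Big|G(\nu+\eta)-G(\nu)-\int k_\nu\,d\eta\Big|\le C|\eta|^2
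\end{equation}
with a function $k_\nu$ bounded by $C$.

\emph{Conclusion.} Pass from $\mu$ to $\mu_n$ in $n$ steps. In the $i$th step,
replace $\mu/n$ by a mass $1/n$ at $x_i$, so that $|\eta|\le2/n$. The linear
terms in \eqref{taylor} are martingale differences bounded by $C/n$, so their
sum has second moment $O(1/n)$. The remainders add up to $O(1/n)$.
\end{proof}

\begin{remark}
For exponentially small eigenvalues a relative error is more useful, and Lemma
\ref{net} provides it in the two examples. Suppose that $\mu_n$ and $\mu$ give
each fiber of a net map of mesh $r$ the same mass, up to a factor $e^\eta$.
Then the two sets of weights on $Y$ agree up to a factor $e^{C\eta}$. So all
the numbers $\min(\lambda_{\ell,j},\kappa_\ell)$ agree up to a factor
$e^{C(\eta+r/\alpha)}$.
\end{remark}

\section{Comparison with the de Rham complex}\label{S7}

Let $X\subset\R^N$ and take the Gaussian field. Then $Z$ and
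$\Gamma=\Gamma_t$ are functions of $t\in\R^N$. Put
\[
\Lambda=\log Z,\qquad \Psi=|t|^2/\alpha+\Lambda/2,\qquad
g=\operatorname{Hess}\Psi,\qquad \rho=(\pi\alpha)^{-N/2}\sqrt D .
\]
Here $\operatorname{Hess}\Lambda\ge0$ is the Fisher information of the family
$\Gamma_t$, so $g$ is a complete Riemannian metric on $\R^N$. Give differential
forms the norm $\int|\omega|_g^2\,\rho\,dt$. Define
$\lambda^{\mathrm{dR}}_{\ell,j}$ by \eqref{minmax}, with the exterior
derivative $\dd$ on its maximal domain in place of $\delta$.

\begin{theorem}\label{derham}
There is a constant $C_\ell$, depending only on $\ell$, such that
\[
C_\ell^{-1}\lambda^{\mathrm{dR}}_{\ell,j}\le\lambda_{\ell,j}\le
C_\ell\,\lambda^{\mathrm{dR}}_{\ell,j}
\]
for all $j$, $N$, $X$, $\mu$ and $\alpha$.
\end{theorem}

We treat the densities of $\Gamma_t$ as a partition of unity on $\R^N$ indexed
by $X$. In place of the Poincar\'e lemma on intersections we use the following
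real form of the estimate of H\"ormander and Demailly \cite{Hormander,Demailly}.
We include its short proof.

\begin{lemma}\label{horm}
Let $F$ be smooth with $F-\Psi$ convex, and use the metric $g$ and the measure
$e^{-F}dt$. Every closed $L^2$-form $\omega$ of degree $q\ge1$ has a primitive
of norm at most $\|\omega\|$.
\end{lemma}

\begin{proof}
Identify forms with multivector fields by means of $g$. Let $D_i$ differentiate
the coefficients of a multivector field with respect to $t^i$. Let $a^i$ be
contraction with $\dd t^i$, and let $b^i=\dd t^i\wedge$ be its pointwise
adjoint. Then $a^i$ commutes with $D_j$, and $b^ia^j+a^jb^i=g^{ij}$.

The $i$th coordinate vector field corresponds to the closed form $\dd\Psi_i$,
so $\dd=b^iD_i$, with summation over repeated indices. The pairing of forms
with multivectors does not involve $g$, so $\dd^*=-a^i(D_i-F_i)$. Hence
$D_j\dd^*=\dd^*D_j+F_{ij}a^i$. For a smooth $q$-form $u$ with compact support,
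\begin{align*}
\|\dd^*u\|^2=\langle D_j\dd^*u,a^ju\rangle
&=\langle F_{ij}a^iu,a^ju\rangle+\langle D_ju,b^ia^jD_iu\rangle\\
&=\langle F_{ij}a^iu,a^ju\rangle+\langle g^{ij}D_iu,D_ju\rangle-\|\dd u\|^2 .
\end{align*}
Since $(F_{ij})\ge g$, the first term is at least $q\|u\|^2$. Thus
$\|\dd u\|^2+\|\dd^*u\|^2\ge\|u\|^2$. By completeness this extends to the
common domain of $\dd$ and $\dd^*$. So the Laplacian $\Box$ on $q$-forms is at
least $1$, and $\dd^*\Box^{-1}\omega$ is the required primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derham}]
In this proof ``bounded'' means bounded in $L^2$ by a constant depending only
on the degrees.

For $k\ge-1$ and $q\ge0$, let $\cA^{k,q}$ be the space of $q$-forms
$\omega(t;\sigma)$ on $\R^N$ that depend alternatingly on $\sigma\in X^{k+1}$,
with norm
\[
\|\omega\|^2=\frac1{(k+1)!}\iint|\omega|_g^2\,
d\Gamma_t^{\otimes(k+1)}(\sigma)\,\rho\,dt .
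\]
The operators $\delta$ and $\dd$ commute, and $\delta$ is bounded. The complex
$\cA^{-1,*}$ is the de Rham complex. For $k\ge0$ let $\cA^{k,-1}$ be our space
of $k$-forms on $X$. By \eqref{gauss} it embeds isometrically in $\cA^{k,0}$,
as the functions independent of $t$. Denote this embedding by $\dd$ too.

\emph{Contraction of $\dd$.} Let $k\ge0$. For fixed $\sigma$ the weight in $t$
is $e^{-F}$, where $F=\Psi+k\Lambda$ up to an affine function. So Lemma
\ref{horm} applies for every $\sigma$. Let $H$ project orthogonally onto
$\Ker\dd$ and then take the primitive of least norm. Then $\|H\|\le1$ and
$\dd H+H\dd=I$ on $\cA^{k,*}$.

\emph{Contraction of $\delta$.} Put
$J\omega=\int\omega(t;y,\cdot)\,d\Gamma_t(y)$. This is bounded, and
$\delta J+J\delta=I$ on $\cA^{*,q}$. In a $g$-orthonormal coframe $(e^i)$ write
$\dd\log(d\Gamma_t/d\mu)(y)=\sum s_i(y)e^i$. Then
\[
(\dd J-J\dd)\omega=\sum_ie^i\wedge\omega_i,\qquad
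\omega_i=\int s_i(y)\,\omega(t;y,\cdot)\,d\Gamma_t(y).
\]
The Gram matrix of the $s_i$ in $L^2(\Gamma_t)$ is the matrix of
$\operatorname{Hess}\Lambda\le2g$. Hence
$\sum|\omega_i|^2\le2\int|\omega|^2d\Gamma_t$. Also
$|\sum e^i\wedge\omega_i|^2\le(q+1)\sum|\omega_i|^2$. So $\dd J-J\dd$ is
bounded, with no dependence on $N$. In particular $J$ preserves the domain of
$\dd$.

\emph{The total complex.} Let $T=\bigoplus_{k,q\ge0}\cA^{k,q}$, with
differential $\mathcal D=\delta+(-1)^k\dd$. Adjoining the terms with $k=-1$
gives the mapping cone of the inclusion of the de Rham complex in $T$; there
put $h=J$. Adjoining instead the terms with $q=-1$ gives, up to signs, the cone
of the inclusion of our complex; there put $h=(-1)^kH$.

In each case $S=\mathcal Dh+h\mathcal D$ preserves the domain of $\mathcal D$
and commutes with $\mathcal D$. The difference $S-I$ is $\pm(\dd J-J\dd)$ or
$\pm(\delta H-H\delta)$. It is bounded and lowers one of the two indices, so it
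is nilpotent in each total degree. Thus $hS^{-1}$ is a bounded contraction of
the cone. The matrix entries of a contraction of a mapping cone give a homotopy
inverse of the map and the two homotopies. So both inclusions are bounded
homotopy equivalences.

\emph{Eigenvalues.} We finish as in Gromov and Shubin \cite{GS}. We have chain
maps $A$ from our complex to the de Rham complex and $B$ in the other
direction, with $I-BA=\delta Q+Q\delta$. In degrees up to $\ell+1$ all three
have norm at most some $M=M(\ell)\ge1$. For an $\ell$-form $f$,
\[
\operatorname{dist}(f,\Ker\delta)\le
M\operatorname{dist}(Af,\Ker\dd)+M\|\delta f\|,\qquad
\|\dd Af\|\le M\|\delta f\| .
\]
Suppose that $\operatorname{dist}(f,\Ker\delta)\ge s\|\delta f\|$ on a space
$V$ as in \eqref{minmax}, with $s>M$. Then $AV$ has dimension $j$, meets
$\Ker\dd$ only in $0$, and satisfies the same inequality with $(s-M)/M^2$ in
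place of $s$. Hence
\[
\lambda_{\ell,j}^{-1/2}\le M^2(\lambda^{\mathrm{dR}}_{\ell,j})^{-1/2}+M
\le2M^2(\lambda^{\mathrm{dR}}_{\ell,j})^{-1/2}.
\]
The reverse inequality follows by symmetry.
\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix
\section{An example showing that the constant is optimal}\label{SA}

Fix $\ell\ge1$ and let $X=\{0,\dots,\ell\}\times[0,1]$, with the uniform
measure. Put $\xi(i,s)=t_i$. Here $t_0=0$, and $(t_1,\dots,t_\ell)$ has density
proportional to $e^{a\sum t_i}$ on $[-R,R]^\ell$, with $a=1/(2\ell+2)$. This is
a field.

Let $x$ lie in the $0$th interval, and let $\gamma_i$ be the $\Gamma$-mass of
the $i$th interval. Under $\E_x$ the vector $t$ has density proportional to
$\prod_{i=0}^\ell\gamma_i^a$ on the cube. So, as $R\to\infty$, the law of
$(\gamma_0,\dots,\gamma_\ell)$ tends to the Dirichlet law with all parameters
equal to $a$. In the limit, a product of $k$ distinct $\gamma_i$ has mean
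$a^k/(\frac12\cdot\frac32\cdots(k-\frac12))$.

The locally constant forms in the link of $x$ are the cochains of a weighted
$\ell$-simplex. In top degree, the operator $\delta\partial_x$ on them is
multiplication by a number $\lambda_R$, and
\[
\lambda_R\to(\ell+1)\frac a{\ell+\frac12}=\frac1{2\ell+1}.
\]
Hence there is a locally constant $(\ell-1)$-form $\phi\ne0$ with
$\Delta_x\phi=\lambda_R\phi$. For any function $u$ of mean zero supported on
the $0$th interval, put
\[
(u\wedge\phi)(x_0,\dots,x_\ell)=\sum_i(-1)^iu(x_i)\phi(\dots,\hat x_i,\dots).
\]
Then $\delta(u\wedge\phi)=-u\wedge\delta\phi$. As the weights are locally
constant, also $\partial(u\wedge\phi)=-u\wedge\partial_x\phi$. Both rules hold
for locally constant forms of any degree. So $\lambda_R$ is an eigenvalue of
$\Delta_\ell$ of infinite multiplicity, and the constant in Theorem \ref{ell}
cannot be increased.

\section{Open problems and remarks}

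\begin{itemize}
\item A Rips field involves the choice of a law on $\Omega$. The limits in
Section \ref{S5} do not depend on it, but we have no rate of convergence. A
theory free of choices is obtained for any $X$ by embedding it in $L^2(\mu)$
through $x\mapsto d(x,\cdot)$ and taking the Gaussian field; its bars are those
of the embedded copy. Is there a canonical Rips field?
\item The constants in Theorem \ref{sample} grow exponentially in $1/\alpha$.
Can they be made polynomial in the covering numbers of $X$?
\item The estimates of Sections \ref{S3} and \ref{S4} use real coefficients in
an essential way. Do the same weights give an expansion property for cochains
with values in $\mathbb Z/p$, and so a means of detecting torsion?
\end{itemize}

\end{document}
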